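\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\Cc{\mathcal C}
\newcommand\HH{\mathcal{HH}}
\newcommand\HC{\mathcal{HC}}
\newcommand\FS{\mathbf{FS}_k}
\newcommand\Cuntz{\mathbf S_k}
\newcommand\ptp{\mathbin{\widehat\otimes}}
\newcommand\cyc{\mathbf t}
\newcommand\eps{\varepsilon}
\newcommand{\dt}[1]{{\sf #1}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\title{Cyclic and simplicial cohomology of the disc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

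\begin{abstract}
We prove that the simplicial cohomology of the disc algebra is infinite-dimensional and non-Hausdorff in every degree $n\ge2$. The same holds for its cyclic cohomology in degree $2$ and in every odd degree $n\ge3$. Thus the vanishing theorem for the simplicial cohomology of $\ell^1(\Z_+)$ fails, in every degree, for the uniform completion. We first set up a general method for showing that coboundaries have no small primitives, and then apply it to the disc algebra. The conclusion passes to $H^\infty$, to the ball and polydisc algebras, to the noncommutative disc algebras, and to the tensor algebra of any finite directed graph with a cycle. The method also shows that $\ell^1(\Z_+)$ and the $\ell^1$-algebras of the free and Cuntz semigroups have infinite weak bidimension.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial algebra $\C[z]$ has a bimodule resolution of length one, so its Hochschild cohomology vanishes above degree one. A basic problem in the cohomology of Banach algebras is to decide how much of this survives completion. Gourdeau, Johnson and White \cite{GJW} proved that the simplicial cohomology of $\ell^1(\Z_+)$ vanishes in degrees $2$ and above, and that its cyclic cohomology vanishes in odd degrees. Gourdeau and White \cite{GW} proved the same for the free semigroup algebra $\ell^1(\FS)$ and the Cuntz semigroup algebra $\ell^1(\Cuntz)$. The corresponding C*-algebras are amenable, so their simplicial cohomology vanishes in all positive degrees (see \cite{CS}). Between these two kinds of completion lie the disc algebra $A(\D)$ and its noncommutative analogues. They are the subject of this paper, and our main results are Theorem~\ref{main} and Theorem~\ref{retract}.

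What was known about $A(\D)$ resembles what is known about $\ell^1(\Z_+)$. Its cohomology with coefficients in a point module vanishes above degree one \cite[Proposition~9.1]{Jo}, with bounds independent of the point \cite{Ch1}. Its first simplicial cohomology group was identified with the Hardy space $H^1$ by Choi and Heath \cite{CH}. As far as we know, it had not been decided for any $n\ge2$ whether the $n$th simplicial cohomology group vanishes. We show in Theorem~\ref{main} that none of them does. By Corollary~\ref{examples}, the same is true for many other algebras of analytic functions, and for the norm closure of $\ell^1(\FS)$ in the Cuntz C*-algebra.

The conclusion of \cite{GW} points out that the short resolutions of pure algebra are lost on passing to $\ell^1$-completions. The evidence given there is the non-vanishing in degree $2$ found by Dales and Duncan \cite{DD}; see \cite{Ch2} for further work on symmetric coefficients. This leaves open the possibility of longer finite resolutions. We show in Theorem~\ref{bidimension} that there are none, for $\ell^1(\Z_+)$, $\ell^1(\FS)$ or $\ell^1(\Cuntz)$.

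In degrees $3$ and above, all of these results come from one finite configuration of intervals, built in Proposition~\ref{config}. Its construction by iterated lexicographic orders is modelled on the stepping-up method of Ramsey theory \cite{EHR}. The way we play its rows against its columns is suggested by the use of Littlewood functions in \cite{BF}. The main analytic input is the variational inequality for the Poisson semigroup \cite{JR,LX}.

\section{Background and definitions}

Let $\A$ be a Banach algebra. The space of \dt{$n$-chains} $\Cc_n(\A)$ is the completed projective tensor product of $n+1$ copies of $\A$. The boundary operator is
\begin{align*}
d(a_0\otimes\cdots\otimes a_n)={}&\sum_{i=0}^{n-1}(-1)^i a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n\\
&+(-1)^na_na_0\otimes a_1\otimes\cdots\otimes a_{n-1}.
\end{align*}
The dual $\Cc^n(\A)$ of $\Cc_n(\A)$ is the space of \dt{$n$-cochains}, that is, of bounded $(n+1)$-linear forms, and $\delta\psi=\psi\circ d$. The cohomology of this complex is the \dt{simplicial cohomology} $\HH^n(\A)=\mathcal H^n(\A,\A')$. A cohomology group is \dt{non-Hausdorff} if the space of coboundaries is not norm closed.

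Put $\cyc(a_0\otimes\cdots\otimes a_n)=(-1)^na_n\otimes a_0\otimes\cdots\otimes a_{n-1}$. A cochain $\psi$ is \dt{cyclic} if $\psi\circ\cyc=\psi$. The cyclic cochains form a closed subcomplex, whose cohomology is the \dt{cyclic cohomology} $\HC^n(\A)$.

If $\A$ has a unit of norm one, then Connes' operator $B:\Cc_n(\A)\to\Cc_{n+1}(\A)$ is given by
\[ Bw=(I-\cyc)\Bigl(1\otimes\sum_{j=0}^n\cyc^jw\Bigr). \]
It has norm at most $2(n+1)$, and it satisfies $dB=-Bd$ and $B\cyc=B$ \cite[Section~2.1]{Lo}. If a cochain $\Phi(a_0,\dots,a_{n+1})$ vanishes whenever $a_1=1$, then
\begin{equation}\label{eq:B}
\Phi(Bw)=\sum_{j=0}^n\Phi(1\otimes\cyc^jw).
\end{equation}

The \dt{weak bidimension} of $\A$ is the least $n$ such that $\mathcal H^j(\A,X')=0$ for all $j>n$ and all Banach $\A$-bimodules $X$. It is finite if $\A$ is unital and has a finite admissible resolution by projective or flat bimodules \cite{He}.

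Integrals over the circle $\T$ and its powers are taken with respect to normalized Haar measure, unless another measure is shown.

\section{Showing that cohomology does not vanish: a general method}

In this section we give a criterion for non-vanishing and a formula which produces coboundaries from characters. We then construct the configuration over which these coboundaries will be summed.

\begin{Definition}
Let $(\Cc_*,d)$ be a chain complex of Banach spaces, with dual complex $(\Cc^*,\delta)$. An \dt{$\eps$-witness in degree $n$} is a pair $(\psi,w)\in\Cc^{n-1}\times\Cc_n$ such that
\[ \|\delta\psi\|\,\|dw\|<\eps\,|\psi(dw)|. \]
\end{Definition}

The following criterion is standard; compare \cite{MM}.

\begin{Lemma}\label{criterion}
If there are $\eps$-witnesses in degree $n$ for every $\eps>0$, then the $n$th cohomology group is non-Hausdorff and infinite-dimensional. If the complex is $\Cc_*(\A)$ and the cochains $\psi$ can be taken to be cyclic, then the same holds for $\HC^n(\A)$.
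\end{Lemma}

\begin{proof}
Suppose that $\delta\Cc^{n-1}$ is closed. By the open mapping theorem there is $K>0$ such that every $\delta\psi$ equals $\delta\psi'$ for some $\psi'$ with $\|\psi'\|\le K\|\delta\psi\|$. Then $|\psi(dw)|=|\psi'(dw)|\le K\|\delta\psi\|\|dw\|$, so there is no $\eps$-witness with $\eps\le1/K$. The same argument applies to cyclic cochains. Finally, if the range of $\delta$ had finite codimension in the Banach space of cocycles, it would be closed.
\end{proof}

For multilinear forms $\alpha$ and $\beta$, we write $\alpha\otimes\beta$ for the form which applies $\alpha$ to the first arguments and $\beta$ to the remaining ones.

\begin{Lemma}\label{transport}
Let $\chi_0,\dots,\chi_m$ be characters of $\A$, where $m\ge1$, and put $\Delta_i=\chi_i-\chi_{i-1}$. Let $D$ and $D'$ be bounded point derivations at $\chi_0$ and $\chi_m$ respectively. Define
\[ \gamma_0=D,\qquad \gamma_i=\Delta_i\otimes\gamma_{i-1}+(-1)^{i+1}\gamma_{i-1}\otimes\Delta_i\quad(1\le i\le m). \]
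Then $\delta(-\chi_m\otimes D'\otimes\gamma_{m-1})=\chi_m\otimes D'\otimes\gamma_m$.
\end{Lemma}

\begin{proof}
For a character $\chi$, let $\delta_\chi$ be the Hochschild coboundary with coefficients in the corresponding point module. Thus, for a $j$-linear form $\gamma$,
\begin{align*}
\delta_\chi\gamma(a_1,\dots,a_{j+1})={}&\chi(a_1)\gamma(a_2,\dots,a_{j+1})+\sum_{l=1}^j(-1)^l\gamma(\dots,a_la_{l+1},\dots)\\
&+(-1)^{j+1}\gamma(a_1,\dots,a_j)\chi(a_{j+1}).
\end{align*}
Since $\gamma_{i-1}$ is $i$-linear, we have $\gamma_i=\delta_{\chi_i}\gamma_{i-1}-\delta_{\chi_{i-1}}\gamma_{i-1}$. Now $\delta_{\chi_0}\gamma_0=0$, so induction gives $\gamma_i=\delta_{\chi_i}\gamma_{i-1}$ and $\delta_{\chi_i}\gamma_i=0$ for every $i\geq 1$. The result follows from the identities $\delta(\chi\otimes\gamma)=\chi\otimes\delta_\chi\gamma$ and $\delta_{\chi_m}(D'\otimes\gamma)=-D'\otimes\delta_{\chi_m}\gamma$.
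\end{proof}

Note that $\gamma_m$ is a signed sum of $2^m$ tensor products, each containing every one of $D,\Delta_1,\dots,\Delta_m$ exactly once. The only one which begins with $D$ is $\pm D\otimes\Delta_1\otimes\cdots\otimes\Delta_m$.

\subsection{A configuration of intervals}

\begin{Proposition}\label{config}
Let $m\ge2$ be even and let $q\ge2$. There are a finite non-empty set $E$, partitions of $E$ into $q$-element sets called \dt{$i$-lines} $(1\le i\le m)$, and functions
\[ t_0<s_1<t_1<s_2<\cdots<s_m<t_m \]
from $E$ to the positive integers, with the properties below. We call the level sets of $t_0$ \dt{rows} and those of $t_m$ \dt{columns}, and we put $J_i(x)=[t_{i-1}(x),t_i(x)]$.
\begin{enumerate}
\item[(i)] The sets $t_0(E)$, $t_m(E)$ and $s_1(E)\cup\cdots\cup s_m(E)$ are pairwise disjoint, and $s_l$ is constant on $i$-lines whenever $l\ne i$.
\item[(ii)] Every row and every column has $q^{m/2}$ elements, and a row meets a column in at most one point. An $i$-line lies in a row if $i$ is even, and in a column if $i$ is odd.
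\item[(iii)] Let $\nu_1,\dots,\nu_m$ be non-negative functions of intervals, such that the sum of $\nu_i$ over any family of disjoint intervals is at most $1$. Then, for every row $R$ and every column $Q$,
\[ \sum_{x\in R}\ \prod_{i\ \mathrm{even}}\nu_i(J_i(x))\le1,\qquad \sum_{x\in Q}\ \prod_{i\ \mathrm{odd}}\nu_i(J_i(x))\le1. \]
\end{enumerate}
\end{Proposition}

\begin{proof}
We first construct, for every $m\ge1$, a set $E_m=X_1\times\cdots\times X_m$ and functions $t_0<s_1<\cdots<s_m<t_m$ from $E_m$ to a finite totally ordered set $\Lambda_m$. Each $X_i$ will consist of all words of some fixed length in the letters $1,\dots,q$. The following will hold.
\begin{enumerate}
\item[(a)] The $i$-line through $x$ is obtained by varying one letter of $x_i$, whose position depends only on $x_{i-1}$. Also $s_m(x)$ depends only on $x_m$.
\item[(b)] On an $i$-line, $s_l$ is constant if $i\neq l$, and $t_l$ is constant if $i\notin\{l,l+1\}$.
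\item[(c)] The intervals $J_i(x)$, for $x$ in an $i$-line, are pairwise disjoint.
\end{enumerate}
For $m=1$, take $X_1=\{1,\dots,q\}$, $\Lambda_1=\{1,\dots,3q\}$ and $(t_0,s_1,t_1)(x)=(3x-2,3x-1,3x)$.

Given the construction for $m-1$, identify $\Lambda_{m-1}$ with $\{1,\dots,M\}$. Let $X_m$ be the set of words of length $M$. Let $\Lambda_m$ be the set of words of length at most $M+1$, in dictionary order, so that a word precedes its extensions. For $\xi\in X_m$ and $1\le j\le M$, let $\lambda_\xi(j)$ be the prefix of $\xi$ of length $j-1$. This is a strictly increasing function of $j$. For $x=(x',\xi)\in E_{m-1}\times X_m$, put $\sigma=s_{m-1}(x')$ and define
\begin{gather*}
t_l(x)=\lambda_\xi(t_l(x'))\quad(l\le m-2),\qquad s_l(x)=\lambda_\xi(s_l(x'))\quad(l\le m-1),\\
t_{m-1}(x)=\lambda_\xi(\sigma+1),\qquad s_m(x)=\xi,\qquad t_m(x)=\xi1.
\end{gather*}
Since $\sigma+1\le t_{m-1}(x')\le M$, these are well defined and in the required order. The $m$-line through $x$ is obtained by varying the $\sigma$th letter of $\xi$. For $i<m$, the $i$-line through $x$ is obtained by moving $x'$ along its $i$-line. So (a) holds.

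On an $m$-line, the prefixes of $\xi$ of length less than $\sigma$ are constant, and every word in $J_m(x)$ begins with the first $\sigma$ letters of $\xi$. This gives (b) and (c) for $i=m$. On an $i$-line with $i<m$, the word $\xi$ is constant, and so is $\sigma$ if $i\le m-2$. Moreover $J_i(x)$ lies in the interval whose endpoints are the images under $\lambda_\xi$ of those of $J_i(x')$. Hence (b) and (c) for $i<m$ are inherited from $E_{m-1}$.

Now let $m$ be even and put $E=E_m$. Define the row of $x$ by varying the distinguished letters of $x_2,x_4,\dots,x_m$, and its column by varying those of $x_1,x_3,\dots,x_{m-1}$. By (a), the positions of the letters being varied do not move. So each row is a grid $\{1,\dots,q\}^{m/2}$ whose coordinate lines are the even lines, and each column is a grid whose coordinate lines are the odd lines. A row fixes the odd coordinates of $x$ and a column fixes the even ones, which gives (ii).

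By (b), $t_0$ is constant on rows and $t_m$ is constant on columns. Replace each point $j\in\Lambda_m$ by a block consisting of one new point for each row on which $t_0=j$, then $j$ itself, then one new point for each column on which $t_m=j$. Redefine $t_0$ and $t_m$ to take these new values, and identify the enlarged ordered set with a set of positive integers. The rows and columns are now exactly the level sets of $t_0$ and $t_m$, and (i) holds. Property (c) persists, and so does (b) for $t_1,\dots,t_{m-1}$.

It remains to prove (iii). In a row, for even $i<m$, the interval $J_i$ depends only on the grid coordinate in direction $i$, by (b). Sum first along the $m$-lines and then along the other directions. By (c), each summation contributes a factor of at most $1$. For a column we argue in the same way, summing first along the $1$-lines.
\end{proof}

\section{The disc algebra}

The disc algebra $A(\D)$ is the closure of the polynomials in $H^\infty$, the algebra of bounded analytic functions on the open unit disc $\D$. We write $\|f\|$ for the supremum norm.

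\begin{Definition}
For integers $t\ge1$, put $N_t=2^{t^2}$ and $r_t=e^{-1/N_t}$. For $f\in H^\infty$, define functions of $\zeta\in\T$ by
\[ \chi_tf(\zeta)=f(r_t\zeta),\qquad D_tf(\zeta)=\zeta^{-N_t}N_t^{-1}\,r_t\zeta f'(r_t\zeta). \]
Put $Sf=(\sum_t|D_tf|^2)^{1/2}$, and let $V_pf$ be the pointwise $p$-variation of $(\chi_tf)_t$:
\[ V_pf=\sup_{j_0<j_1<\cdots}\Bigl(\sum_i|\chi_{j_{i+1}}f-\chi_{j_i}f|^p\Bigr)^{1/p}. \]
\end{Definition}

For fixed $\zeta$, $\chi_t$ is a character and $D_t$ is a point derivation at $\chi_t$. On monomials,
\begin{equation}\label{eq:monomials}
\chi_t(z^a)=e^{-a/N_t}\zeta^a,\qquad D_t(z^a)=(a/N_t)e^{-a/N_t}\zeta^{a-N_t}.
\end{equation}

We use two known inequalities. For $1<r<\infty$, $2<p<\infty$ and $f\in H^\infty$,
\begin{equation}\label{eq:LP}
\|Sf\|_{L^r(\T)}\le C_r\|f\|,\qquad \|V_pf\|_{L^r(\T)}\le C_{p,r}\|f\|.
\end{equation}
The first is a Littlewood--Paley inequality. It follows from Khintchine's inequality and the Marcinkiewicz multiplier theorem \cite[Chapter~XV]{Zy}, since the multipliers $a\mapsto\sum_t\pm(a/N_t)e^{-a/N_t}$ are uniformly bounded and have uniformly bounded variation on dyadic blocks. For the second, it is shown in \cite{JR} and \cite{LX} that the pointwise $p$-variation of the orbit of $f\in L^r$ under a symmetric diffusion semigroup has $L^r$-norm at most a constant times $\|f\|_{L^r}$. We apply this to the Poisson semigroup of $\T$.

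We say that a polynomial has \dt{level $t$} if its exponents lie in $[N_t/2,2N_t]$.

\begin{Lemma}\label{levels}
Let $f$ range over polynomials of level $t$ for which the sum of the moduli of the coefficients is at most a fixed constant. As $t\to\infty$, the following hold uniformly on $\T$.
\begin{enumerate}
\item[(i)] $\chi_sf=o(1)$ for $s<t$, and $\chi_sf=f+o(1)$ for $s>t$.
\item[(ii)] $\sum_{s\ne t}|D_sf|=o(1)$.
\item[(iii)] If all the exponents of $f$ are $(1+o(1))N_t$, then $D_tf=e^{-1}\zeta^{-N_t}f+o(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
These follow from \eqref{eq:monomials}, since $N_{s+1}/N_s=2^{2s+1}$.
\end{proof}

A sum of $q$ very lacunary monomials has supremum norm comparable to $q$, whatever the signs. We need substitutes for these monomials whose sums, over many prescribed sets at once, are much smaller. They come from a stopping-time argument.

\begin{Lemma}\label{flat}
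Let $\mathcal F$ be a family of subsets of $\{1,\dots,T\}$, each with at most $q$ elements, such that no point lies in more than $K\geq1$ of them. There are trigonometric polynomials $\theta_v=\theta_v(\zeta_1,\dots,\zeta_{v-1})$ on $\T^T$, for $1\le v\le T$, such that $0\le\theta_v\le1$, $\int\theta_v\ge7/8$ and
\[ \Bigl\|\sum_{v\in F}\theta_v\zeta_v\Bigr\|_\infty\le4\sqrt{q\log(32K)}\qquad(F\in\mathcal F). \]
\end{Lemma}

\begin{proof}
Put $\rho=2\sqrt{q\log(32K)}$. Let $h:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\rho]$ and to $0$ on $[\rho+1,\infty)$. Define continuous functions recursively by
\[ \Sigma_{F,v}=\sum_{j\in F,\ j<v}\theta_j\zeta_j,\qquad \theta_v=\min_{F\ni v}h(|\Sigma_{F,v}|), \]
with $\theta_v=1$ if $v$ lies in no member of $\mathcal F$. A partial sum over $F$ stops changing once its modulus reaches $\rho+1$, so its modulus never exceeds $\rho+2$.

The $\theta_j\zeta_j$ are martingale differences bounded by $1$. The Azuma--Hoeffding inequality, applied to real and imaginary parts, shows that the set where $|\Sigma_{F,v}|>\rho$ has measure at most $4e^{-\rho^2/4q}=1/(8K)$. Hence $\int\theta_v\ge7/8$.

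Finally, replace each $\theta_v$ by a Fej\'er mean which is uniformly within $1/q$ of it. This preserves its integral, the bounds $0\le\theta_v\le1$ and its independence of $\zeta_v,\dots,\zeta_T$. The sums are now bounded by $\rho+3\le2\rho$.
\end{proof}

\begin{Definition}\label{test}
Given $\theta_1,\dots,\theta_T$ as in Lemma~\ref{flat} and an integer $u\ge0$, define, for $t=u+v$ with $1\le v\le T$,
\[ \vartheta_t(z)=\theta_v(z^{N_{u+1}},\dots,z^{N_{u+v-1}}),\qquad g_t(z)=z^{N_t}\vartheta_t(z). \]
\end{Definition}

We shall always fix the $\theta_v$ first and then let $u\to\infty$, and $o(1)$ will refer to this limit. Each $g_t$ is a combination, with fixed coefficients, of finitely many monomials with exponents $(1+o(1))N_t$. So for large $u$ it is a polynomial to which all of Lemma~\ref{levels} applies. We have $\|g_t\|\le1$, and $\|\sum_{v\in F}g_{u+v}\|$ obeys the bound in Lemma~\ref{flat}. For large $u$, the constant term of $\vartheta_t$ is that of $\theta_v$, so that
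\begin{equation}\label{eq:theta}
0\le\vartheta_t\le1\ \text{ on }\T,\qquad \int_\T\vartheta_t\ge\tfrac78.
\end{equation}

\section{Construction of the witnesses}

So that the witnesses can later be moved to other algebras, we require a little more of them.

\begin{Definition}
An \dt{interior $\eps$-witness in degree $n$} is a pair $(\psi,w)$, where $w\in\Cc_n(A(\D))$ is a finite sum of tensors of polynomials, $\psi\in\Cc^{n-1}(H^\infty)$ is jointly continuous for locally uniform convergence on $\D$, and
\[ \|\delta\psi\|_{\Cc^n(H^\infty)}\,\|dw\|_{\Cc_{n-1}(A(\D))}<\eps\,|\psi(dw)|. \]
\end{Definition}

\subsection{Degree two}

The matrix $(1/|j-k|)_{j\ne k}$ is unbounded on $\ell^2$, but its commutators with sequences of finite $3$-variation are bounded. To prove this we approximate by step functions, as in \cite{CRS}.

\begin{Lemma}\label{commutator}
There is a constant $C$ such that, for every sequence $(c_j)_{j\geq1}$ of $3$-variation at most $1$, the matrix $(|c_j-c_k|/|j-k|)_{j\ne k}$ has norm at most $C$ on $\ell^2$.
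\end{Lemma}

\begin{proof}
For $l\ge1$, split the indices into intervals, starting a new interval as soon as $c_j$ differs by more than $2^{-l-1}$ from its value at the start of the current one. There are at most $8^{l+1}$ intervals, and $|c_j-c_k|\le2^{-l}$ within each.

Let $H_l$ have entries $1/|j-k|$ when $j$ and $k$ lie in different intervals, and $0$ otherwise. Repeatedly bisecting the list of intervals writes $H_l$ as a sum of at most $3l+3$ matrices. Each is a direct sum of blocks $\left(\begin{smallmatrix}0&P\\P^{\mathsf T}&0\end{smallmatrix}\right)$, where $P$ is, after reordering, a submatrix of the Hilbert matrix $(1/(a+b-1))_{a,b\ge1}$. By Hilbert's inequality, $\|H_l\|\le\pi(3l+3)$.

If $2^{-l}<|c_j-c_k|\le2^{1-l}$, then $j$ and $k$ lie in different intervals at stage $l$. So our matrix is dominated entrywise by $\sum_{l\ge1}2^{1-l}H_l$.
\end{proof}

\begin{Theorem}\label{degree two}
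For every $\eps>0$ there is an interior $\eps$-witness $(\psi,w)$ in degree $2$ with $\psi$ cyclic.
\end{Theorem}

\begin{proof}
Let $M$ be a large integer. Let $(\tau_{jk})$ be the antisymmetric matrix with $\tau_{jk}=1/|j-k|=-\tau_{kj}$ when $j$ is odd, $k$ is even and $|j-k|\le M$, and with all other entries zero. Put
\[ \psi(f,g)=\sum_{j,k}\tau_{jk}\int_\T D_jf\,D_kg. \]
This is a cyclic cochain on $H^\infty$. It is bounded by \eqref{eq:LP}, since $(\tau_{jk})$ is a band matrix. By antisymmetry, $\delta\psi(f,g,h)=\psi(fg,h)+\psi(gh,f)+\psi(hf,g)$. By the Leibniz rule, this is the sum, over the three cyclic permutations of $(f,g,h)$, of
\[ \sum_{j,k}\tau_{jk}\int_\T(\chi_jf-\chi_kf)\,D_jg\,D_kh. \]
By Lemma~\ref{commutator}, this expression has modulus at most $C\int V_3f\,Sg\,Sh$. H\"older's inequality and \eqref{eq:LP} now give $\|\delta\psi\|\le C'$, with $C'$ independent of $M$.

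We claim that, on $A(\D)$, the distance from $\psi$ to the $1$-cocycles is at least $c\log M$, for an absolute constant $c>0$. Let $\beta$ be a bounded $1$-cocycle. By the Hahn--Banach theorem there is a measure $\mu$ on $\T$ with $\beta(1,f)=\int f\,d\mu$. The cocycle identity gives $\beta(z^a,z^b)=b\,\beta(z^{a+b-1},z)$ for $b\ge1$, and hence
\[ \beta(z^a,z^b)=\frac b{a+b}\int\zeta^{a+b}\,d\mu. \]
Let $\mu_s$ be the singular part of $\mu$, and let $\kappa>0$. Choose a trigonometric polynomial $\eta$ with $0\le\eta\le1$, $\int\eta\ge7/8$ and $\int\eta\,d|\mu_s|\le\kappa$. As $b\to\infty$ we have, uniformly in $a\geq0$,
\[ \beta(z^a,\eta z^b)=\frac b{a+b}\int\eta\,\zeta^{a+b}\,d\mu+o(1). \]
By the Riemann--Lebesgue lemma, this has modulus at most $\kappa+o(1)$.

Apply Lemma~\ref{flat} with $T=2M$ and with $\mathcal F$ consisting of the set of odd numbers and the set of even numbers. Take $u$ even in Definition~\ref{test}, and put
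\[ f=\sum_{t\text{ odd}}g_t,\qquad g=\eta\sum_{t\text{ even}}g_t, \]
where $u<t\le u+2M$. For large $u$ these are polynomials, and $\|f\|\,\|g\|\le16M\log32$. The number and the coefficients of the monomials in the $g_t$ do not depend on $u$ or $\kappa$. So, if $\kappa$ is small enough, then $|\beta(f,g)|\le1$ for large $u$. On the other hand, Lemma~\ref{levels} gives
\[ \psi(f,g)=e^{-2}\sum_{j\text{ odd},\ k\text{ even}}\tau_{jk}\int_\T\eta\,\vartheta_j\vartheta_k+o(1), \]
where $u<j,k\le u+2M$. Each integral is at least $5/8$ by \eqref{eq:theta}, and
\[ \sum_{j\text{ odd},\ k\text{ even}}\tau_{jk}=\sum_{l\le M,\ l\text{ odd}}\frac{2M-l}l\ge\frac12M\log M. \]
This proves the claim.

The $1$-cocycles form the annihilator of $d\Cc_2(A(\D))$. So the restriction of $\psi$ to this subspace has norm at least $c\log M$. By density there is a finite sum $w$ of tensors of polynomials with $|\psi(dw)|>\frac c2\log M\,\|dw\|$. This strict inequality survives if the sum defining $\psi$ is truncated to a large finite square of indices, and the bound $\|\delta\psi\|\le C'$ is unaffected. The truncated cochain is cyclic and is continuous for locally uniform convergence. It remains to take $M$ large.
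\end{proof}

\subsection{Higher degrees}

Fix an even integer $m\ge2$. Throughout this subsection, $C_m$ denotes a constant depending only on $m$. Let $q\ge2$, and take the configuration $E$ of Proposition~\ref{config}.

Let $\mathcal F$ consist of the sets $t_m(\ell)$, for the even lines $\ell$, and $t_0(\ell)$, for the odd lines $\ell$. By Proposition~\ref{config}(ii), the map concerned is injective on $\ell$, and no integer lies in more than $mq^{m/2}$ members of $\mathcal F$. Apply Lemma~\ref{flat} and Definition~\ref{test} to this family, with $T=\max t_m$, and then add $u$ to all the functions $t_i$ and $s_i$. We obtain
\begin{equation}\label{eq:lines}
\Bigl\|\sum_{x\in\ell}g_{t_m(x)}\Bigr\|\le C_m\sqrt{q\log q},\qquad
\Bigl\|\sum_{x\in\ell'}g_{t_0(x)}\Bigr\|\le C_m\sqrt{q\log q}
\end{equation}
for every even line $\ell$ and every odd line $\ell'$.

\begin{Definition}
For $x\in E$ and $\zeta\in\T$, let $\gamma_{x,i}$ be the forms of Lemma~\ref{transport} for the characters $\chi_{t_0(x)},\dots,\chi_{t_m(x)}$ and the derivation $D_{t_0(x)}$. Put $\Delta_{x,i}=\chi_{t_i(x)}-\chi_{t_{i-1}(x)}$, and define cochains on $H^\infty$ by
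\[ \Psi=-\sum_{x\in E}\int_\T\chi_{t_m(x)}\otimes D_{t_m(x)}\otimes\gamma_{x,m-1},\qquad
\Phi=\sum_{x\in E}\int_\T\chi_{t_m(x)}\otimes D_{t_m(x)}\otimes\gamma_{x,m}. \]
For $x\in E$, let $a_1,\dots,a_m$ be independent random integers, with $a_i$ uniform on $[N_{s_i(x)},2N_{s_i(x)})$. Define
\[ w_x=\mathbb E\bigl[g_{t_m(x)}z^{-(a_1+\cdots+a_m)}\otimes g_{t_0(x)}\otimes z^{a_1}\otimes\cdots\otimes z^{a_m}\bigr],\qquad w=\sum_{x\in E}w_x. \]
\end{Definition}

By Lemma~\ref{transport}, $\Phi=\delta\Psi$, and this cochain has degree $m+2$. The chain $w$ has degree $m+1$. For large $u$, the entries of each tensor in $w_x$ are polynomials, of levels $t_m(x),t_0(x),s_1(x),\dots,s_m(x)$ in this order. We now estimate $\Phi$, $dw$ and $\Phi(Bw)$.

\begin{Lemma}\label{small cocycle}
We have $\|\Phi\|\le C_mq^{1/4}$.
\end{Lemma}

\begin{proof}
Expand each $\gamma_{x,m}$ into its $2^m$ terms. The orders in which the factors occur do not depend on $x$, and $|\chi_tf|\le\|f\|$. So it is enough to bound the integral over $\T$ of
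\[ G=\sum_{x\in E}|D_{t_0(x)}f|\,|D_{t_m(x)}g|\prod_{i=1}^m|\Delta_{x,i}h_i| \]
for $f,g,h_1,\dots,h_m$ in the unit ball of $H^\infty$. By the Cauchy--Schwarz inequality,
\[ G^2\le\Bigl(\sum_R|D_{t_0(R)}f|^2\sum_{x\in R}\prod_{i\text{ even}}|\Delta_{x,i}h_i|^2\Bigr)\Bigl(\sum_Q|D_{t_m(Q)}g|^2\sum_{x\in Q}\prod_{i\text{ odd}}|\Delta_{x,i}h_i|^2\Bigr), \]
where $R$ runs over the rows and $Q$ over the columns.

Define $p>2$ by $\frac12-\frac1p=\frac1{4m}$. At a point of $\T$ where each $V_ph_i$ is finite and non-zero, apply Proposition~\ref{config}(iii) with $\nu_i([t,t'])=|\chi_{t'}h_i-\chi_th_i|^p/(V_ph_i)^p$. (If some $V_ph_i$ vanishes at a point, then so does $G$.) Since a row has $q^{m/2}$ elements, H\"older's inequality gives
\[ \Bigl(\sum_{x\in R}\prod_{i\text{ even}}|\Delta_{x,i}h_i|^2\Bigr)^{1/2}\le q^{1/8}\Bigl(\sum_{x\in R}\prod_{i\text{ even}}|\Delta_{x,i}h_i|^p\Bigr)^{1/p}\le q^{1/8}\prod_{i\text{ even}}V_ph_i. \]
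The same holds for columns and odd $i$. Distinct rows have distinct values of $t_0$, and distinct columns have distinct values of $t_m$. Therefore
\[ G\le q^{1/4}\,Sf\,Sg\prod_{i=1}^mV_ph_i \]
almost everywhere. The result follows from H\"older's inequality and \eqref{eq:LP}, with $r=m+2$.
\end{proof}

\begin{Lemma}\label{small boundary}
For large $u$, we have $\|dw\|\le C_m|E|\sqrt{(\log q)/q}$.
\end{Lemma}

\begin{proof}
Let $W_{x,i}$ be defined as $w_x$ is, but with $a_i$ omitted, both from the exponent in the first entry and as an entry $z^{a_i}$. We first show that
\begin{equation}\label{eq:faces}
dw_x=\sum_{i=1}^m(-1)^{i+1}W_{x,i}+o(1).
\end{equation}
We use the fact that adding an integer of size $o(N_{s_i(x)})$ to $a_i$ changes its distribution by $o(1)$ in total variation.

Suppressing $x$, the first two terms of $dw_x$ are
\[ \mathbb E\bigl[g_{t_m}g_{t_0}z^{-\sum a_i}\otimes z^{a_1}\otimes\cdots\bigr]-\mathbb E\bigl[g_{t_m}z^{-\sum a_i}\otimes g_{t_0}z^{a_1}\otimes\cdots\bigr]. \]
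Expand $g_{t_0}$ into monomials $z^b$, where $b=o(N_{s_1})$. Taking $a_1+b$ as a new variable in the second term shows that the two terms cancel up to $o(1)$. For $1\le i<m$, the term which multiplies $z^{a_i}$ by $z^{a_{i+1}}$ depends on $a_i$ and $a_{i+1}$ only through their sum. As $a_i=o(N_{s_{i+1}})$, this term is $(-1)^{i+1}W_{x,i}+o(1)$. The last term is exactly $(-1)^{m+1}W_{x,m}$. This proves \eqref{eq:faces}.

Now sum $W_{x,i}$ over an $i$-line. The functions $s_l$ with $l\ne i$ are constant on this line. If $i$ is even then $t_0$ is also constant, so only the factor $g_{t_m(x)}$ varies. If $i$ is odd then only $g_{t_0(x)}$ varies. Multiplication by a power of $z$ preserves the supremum norm on $\T$. So in either case \eqref{eq:lines} bounds the norm of the sum by $C_m\sqrt{q\log q}$. For each $i$ there are $|E|/q$ lines, and the result follows.
\end{proof}

\begin{Lemma}\label{large pairing}
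For large $u$, we have $|\Phi(Bw)|\ge|E|/20$.
\end{Lemma}

\begin{proof}
Since $D_t1=0$, formula \eqref{eq:B} applies. Consider the contribution to $\Phi(Bw_x)$ of the summand of $\Phi$ indexed by $y\in E$. It is a sum of terms indexed by a cyclic permutation of the entries of $w_x$ and one of the $2^m$ products in $\gamma_{y,m}$. Each term applies $D_{t_m(y)}$ to one entry and $D_{t_0(y)}$ to another, and all its factors stay bounded as $u\to\infty$.

By Lemma~\ref{levels}(ii), a term is $o(1)$ unless these two entries have levels $t_m(y)$ and $t_0(y)$ respectively. By Proposition~\ref{config}(i), this forces $t_m(y)=t_m(x)$ and $t_0(y)=t_0(x)$. So $y=x$, by Proposition~\ref{config}(ii). It also forces the cyclic permutation to be trivial, and the product to be the one which begins with $D_{t_0(x)}$.

The only remaining term is, up to a sign depending only on $m$,
\[ \mathbb E\int_\T D_{t_m}\bigl(g_{t_m}z^{-\sum a_i}\bigr)\,D_{t_0}(g_{t_0})\prod_{i=1}^m\Delta_{x,i}(z^{a_i}). \]
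Since $t_{i-1}<s_i<t_i$, Lemma~\ref{levels} shows that the integrand is
\[ e^{-1}\vartheta_{t_m}\zeta^{-\sum a_i}\cdot e^{-1}\vartheta_{t_0}\cdot\prod_i\zeta^{a_i}+o(1)=e^{-2}\vartheta_{t_m}\vartheta_{t_0}+o(1). \]
By \eqref{eq:theta}, $\int\vartheta_{t_m}\vartheta_{t_0}\ge3/4$. It remains to sum over $x$ and note that $3e^{-2}/4>1/20$.
\end{proof}

\begin{Theorem}\label{higher degrees}
For every $n\ge3$ and every $\eps>0$ there is an interior $\eps$-witness in degree $n$. If $n$ is odd, its cochain can be taken to be cyclic.
\end{Theorem}

\begin{proof}
Choose an even $m\ge2$ with $n\in\{m+1,m+2\}$. Given $q$, choose $u$ so large that the last two lemmas apply. Then
\[ \|\Phi\|\,\|dw\|\le C_mq^{-1/4}\sqrt{\log q}\ |\Phi(Bw)|. \]
In degree $m+2$ we take the pair $(\Psi,Bw)$. Here $\delta\Psi=\Phi$ and $\|dBw\|=\|Bdw\|\le2(m+1)\|dw\|$.

In degree $m+1$ we take the pair $(\psi,w)$ with $\psi=-\Psi\circ B$. This cochain is cyclic because $B\cyc=B$. It satisfies $\delta\psi=\Phi\circ B$, so $\|\delta\psi\|\le2(m+2)\|\Phi\|$.

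In both cases the cochain takes the value $\Phi(Bw)$ on the boundary of the chain. The cochain involves only values and derivatives on finitely many circles inside $\D$, so it has the required continuity. It remains to take $q$ large.
\end{proof}

\begin{remark}
There is no conflict with the vanishing theorem of \cite{GJW}. The sums in \eqref{eq:lines} have norm at least $7q/8$ in $\ell^1(\Z_+)$, so the saving in Lemma~\ref{small boundary} is not available there.
\end{remark}

\section{Cohomology of the disc algebra}

We have $\HH^0(A(\D))=A(\D)'$, and $\HH^1(A(\D))$ is the infinite-dimensional space described in \cite{CH}. The remaining degrees are covered by the next theorem.

\begin{Theorem}\label{main}
The simplicial cohomology group $\HH^n(A(\D))$ is infinite-dimensional and non-Hausdorff for every $n\ge2$. The same is true of the cyclic cohomology group $\HC^n(A(\D))$ for $n=2$ and for every odd $n\ge3$.
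\end{Theorem}

\begin{proof}
Restrict the cochains of Theorems~\ref{degree two} and~\ref{higher degrees} to $A(\D)$, and apply Lemma~\ref{criterion}.
\end{proof}

To pass to other algebras, we write $e_{ij}$ for the matrix units of $M_l(\C)$.

\begin{Definition}
The disc algebra is an \dt{approximate retract} of a Banach algebra $\A$ if, for some $l\ge1$, there are uniformly bounded sequences of homomorphisms
\[ \iota_j:A(\D)\to\A,\qquad \pi_j:\A\to M_l(H^\infty), \]
not necessarily unital, such that $\pi_j\iota_j(f)\to fe_{11}$ locally uniformly on $\D$ for every polynomial $f$.
\end{Definition}

\begin{Theorem}\label{retract}
If the disc algebra is an approximate retract of $\A$, then the conclusions of Theorem~\ref{main} hold for $\A$.
\end{Theorem}

\begin{proof}
The generalized trace
\[ \operatorname{Tr}(a^{(0)}\otimes\cdots\otimes a^{(n)})=\sum_{i_0,\dots,i_n}a^{(0)}_{i_0i_1}\otimes a^{(1)}_{i_1i_2}\otimes\cdots\otimes a^{(n)}_{i_ni_0} \]
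is a bounded map $\Cc_n(M_l(H^\infty))\to\Cc_n(H^\infty)$ which commutes with $d$ and $\cyc$. Let $(\psi,w)$ be an interior $\eps$-witness in degree $n$, and put
\[ \psi_j=\psi\circ\operatorname{Tr}\circ\pi_j^{\otimes n},\qquad w_j=\iota_j^{\otimes(n+1)}w. \]
Then $\|\delta\psi_j\|\,\|dw_j\|\le C\|\delta\psi\|\,\|dw\|$, with $C$ independent of $j$ and of the witness. The continuity of $\psi$ gives $\psi_j(dw_j)\to\psi(dw)$. So $(\psi_j,w_j)$ is a $C\eps$-witness for large $j$, and $\psi_j$ is cyclic if $\psi$ is. Now apply Lemma~\ref{criterion}.
\end{proof}

\begin{Corollary}\label{examples}
The conclusions of Theorem~\ref{main} hold for the following algebras.
\begin{enumerate}
\item[(i)] The algebra $H^\infty(\Omega)$, and its subalgebra $A(\Omega)$ of functions which extend continuously to $\overline\Omega$, for any bounded domain $\Omega\subset\C^k$ which is convex or has $C^1$ boundary.
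\item[(ii)] The uniform closure $P(K)$ of the polynomials on a compact set $K\subset\C$, provided that $P(K)\ne C(K)$.
\item[(iii)] The operator-norm tensor algebra, in the sense of \cite{MS}, of any finite directed graph with a cycle. This includes Popescu's noncommutative disc algebras \cite{Po}, which are the closures of $\ell^1(\FS)$ in the Cuntz C*-algebras.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Choose a boundary point $z_0$ at which $\partial\Omega$ is differentiable and $\Omega$ lies on one side of the tangent hyperplane. In the $C^1$ case, a point farthest from the origin will do. Let $\nu$ be the inward unit normal at $z_0$. The involution $c(\lambda)=(1-\lambda)/(1+\lambda)$ exchanges $\D$ and the right half-plane. Let $\rho_j\uparrow1$. For small enough $\eps_j>0$, the map $\varphi_j(\lambda)=z_0+\eps_jc(\rho_j\lambda)\nu$ sends $\D$ into $\Omega$. The function $F_j(z)=c(\langle z-z_0,\nu\rangle/\eps_j)$ lies in the unit ball of $A(\Omega)$, and $F_j\varphi_j(\lambda)=\rho_j\lambda$. Take $\iota_j(f)=f\circ F_j$ and $\pi_j(g)=g\circ\varphi_j$.

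(ii) By Lavrentiev's theorem, the polynomial hull $\widehat K$ has non-empty interior. A component $U$ of this interior is simply connected, so there is a conformal map $\varphi:\D\to U$. By the Farrell--Rubel--Shields theorem \cite[Section~VI.5]{Ga}, there are polynomials $F_j$, bounded by $1$ on $\widehat K$, which converge to $\varphi^{-1}$ pointwise, and hence locally uniformly, on $U$. Take $\iota_j(f)=f\circ F_j$ and $\pi_j(g)=g\circ\varphi$.

(iii) The algebra is generated by vertex projections $P_v$ and edge operators $S_e$. A contractive representation is obtained by assigning orthogonal projections to the vertices, and to the edges operators between the corresponding subspaces which together form a row contraction \cite{MS}. Choose a cycle with distinct vertices $v_1,\dots,v_l$, and let $S_1,\dots,S_l$ be its edge operators, so that $S_i=P_{v_i}S_iP_{v_{i+1}}$ with $v_{l+1}=v_1$. Define $\pi$ by $P_{v_i}\mapsto e_{ii}$, $S_i\mapsto e_{i,i+1}$ for $i<l$, and $S_l\mapsto ze_{l1}$, with all other generators sent to $0$. Define $\iota$ by $1\mapsto P_{v_1}$ and $z\mapsto S_1\cdots S_l$. This is contractive by von Neumann's inequality, and $\pi\iota(f)=fe_{11}$.
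\end{proof}

\begin{remark}
The hypotheses in (ii) and (iii) cannot be weakened. The algebra $C(K)$ is amenable. For a finite graph without cycles the tensor algebra is finite-dimensional, and its normalized chain complex relative to the vertex projections vanishes in positive degrees. In both cases $\HH^n=0$ for all $n\ge1$.
\end{remark}

\section{Free and Cuntz semigroup algebras}

We now return to the algebras of \cite{GJW} and \cite{GW}. Their higher simplicial cohomology vanishes, but Proposition~\ref{config} still produces cohomology with other coefficients.

Let $\FS$ be the free monoid on $k\ge1$ generators. The Cuntz semigroup $\Cuntz$ has a unit, a zero, and generators $p_i,p_i^*$ $(1\le i\le k)$ with $p_i^*p_j=\delta_{ij}1$. Its non-zero elements are the $p_\alpha p_\beta^*$, for words $\alpha$ and $\beta$. (In \cite{GW}, $p_\beta^*$ is written $q_\beta$.)

Let $H_1$ be a right and $H_2$ a left Banach $\A$-module, both of them Hilbert spaces. The groups $\mathcal H^n(\A,(H_1\ptp H_2)')$ are computed by the dual of the complex $H_1\ptp\A^{\ptp n}\ptp H_2$, in which $d$ is the alternating sum of the products of adjacent entries.

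\begin{Theorem}\label{bidimension}
The algebras $\ell^1(\Z_+)$, $\ell^1(\FS)$ and $\ell^1(\Cuntz)$ have infinite weak bidimension. More precisely, there are Hilbert modules for which $\mathcal H^n(\A,(H_1\ptp H_2)')$ is non-Hausdorff, for every odd $n$ in the first two cases and for every even $n\ge2$ in the third.
\end{Theorem}

\begin{proof}
Fix an even $m\ge2$. For each $q$ we use the configuration $E$ to construct contractive Hilbert modules, a coboundary $\phi$ and a chain $w$ such that
\begin{equation}\label{eq:goal}
\|\phi\|\le1,\qquad \phi(w)=|E|,\qquad \|dw\|\le m|E|/\sqrt q.
\end{equation}
The result then follows from Lemma~\ref{criterion}, on taking the orthogonal sums of the modules over all $q$. We write $R(x)$ and $Q(x)$ for the row and the column of $x$.

\smallskip
\noindent\emph{The algebra $\ell^1(\Z_+)$.} Let $H_1$ have orthonormal basis $\xi_{R,r}$, for rows $R$ and integers $r>t_0(R)$. Let $H_2$ have orthonormal basis $\eta_{Q,r}$, for columns $Q$ and integers $r\le t_m(Q)$. The generator $z$ acts by $\xi_{R,r}z=\xi_{R,r+1}$ and $z\eta_{Q,r}=\eta_{Q,r-1}$. For $x\in E$ and $t_0(x)<r_1\le\cdots\le r_j\le t_m(x)$, put
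\[ [r_1,\dots,r_j]_x=\xi_{R(x),r_1}\otimes z^{r_2-r_1}\otimes\cdots\otimes z^{r_j-r_{j-1}}\otimes\eta_{Q(x),r_j}. \]
On these tensors $d$ is the usual simplicial boundary, and they do not occur in the boundary of any other basic tensor. Let $\phi$ take the value $1$ on $[r_1,\dots,r_m]_x$ if
\begin{equation}\label{eq:box}
t_{i-1}(x)<r_i\le t_i(x)\qquad(1\le i\le m),
\end{equation}
and the value $0$ on all other basic tensors. Let $h_i$ be the indicator function of $(t_i(x),\infty)$. Then
\[ \phi([r_1,\dots,r_m]_x)=\prod_{i=1}^{m-1}\bigl(h_i(r_{i+1})-h_i(r_i)\bigr). \]
So $\phi$ is the coboundary of the finitely supported cochain which, for each $x$, is the cup product $h_1\cup\delta h_2\cup\cdots\cup\delta h_{m-1}$.

When the powers of $z$ are fixed, $\phi$ is a bilinear form on $H_1\times H_2$ whose matrix has entries $0$ and $1$. Either of the two basis vectors determines all the $r_i$. Apply Proposition~\ref{config}(iii), with $\nu_i(J)=1$ if $r_i\in J$ and $\nu_i(J)=0$ otherwise. It shows that \eqref{eq:box} holds for at most one $x$ in any row or column of $E$. So the matrix is a partial permutation matrix, and $\|\phi\|\le1$.

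Put $w=\sum_x[s_1(x),\dots,s_m(x)]_x$, so that $\phi(w)=|E|$. Sum the faces which omit $s_i$ over an $i$-line. Only the entry in $H_2$ varies if $i$ is even, and only the entry in $H_1$ varies if $i$ is odd. The varying entry runs through $q$ orthonormal vectors, so the sum has norm $\sqrt q$. This proves \eqref{eq:goal}, in degree $m-1$.

\smallskip
\noindent\emph{The algebra $\ell^1(\FS)$.} Identifying all the generators gives a retraction of $\ell^1(\FS)$ onto $\ell^1(\Z_+)$. Pull back the modules and the cochain along it, and keep the same chain.

\smallskip
\noindent\emph{The algebra $\ell^1(\Cuntz)$.} Let $H$ be the Hilbert space with the words as an orthonormal basis. The element $p_\alpha p_\beta^*$ sends $\beta\omega$ to $\alpha\omega$ and kills all other words, and the zero of $\Cuntz$ acts as $0$. Let $U$ be the isometry $\omega\mapsto\omega1$, and define inner derivations by
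\[ \partial_{x,i}(a)=aU^l-U^la,\qquad l=t_i(x)-t_{i-1}(x). \]
Let $H_1$ be a sum of copies of $H'$ indexed by the columns, and $H_2$ a sum of copies of $H$ indexed by the rows. For $\eta$ in copy $Q(x)$ and $\xi$ in copy $R(x)$, put
\[ \phi(\eta\otimes a_m\otimes\cdots\otimes a_1\otimes\xi)=\langle\eta,\partial_{x,m}(a_m)\cdots\partial_{x,1}(a_1)\xi\rangle. \]
Let $\phi$ vanish when the row and the column do not meet. It is a finite sum of cup products of inner derivations, and hence a coboundary.

Take $a_i=p_{\alpha_i}p_{\beta_i}^*$. The operator $\partial_{x,i}(a_i)$ sends a word $\omega$ to $a_i(\omega1^l)$ if $\beta_i$ is a prefix of $\omega1^l$ but not of $\omega$, and to $0$ otherwise. So it is a partial permutation of the words. Suppose that the product of these operators sends $\omega$ to a word $\omega'$. Comparing lengths at each step gives \eqref{eq:box}, with
\[ r_i=t_0(x)-|\omega|+|\beta_i|-\sum_{j<i}(|\alpha_j|-|\beta_j|). \]
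It also gives $t_0(x)-|\omega|=t_m(x)-|\omega'|+\sum_j(|\alpha_j|-|\beta_j|)$. Thus the $r_i$ are determined by $(R(x),\omega)$, and also by $(Q(x),\omega')$. As before, the matrix of $\phi$ is a partial permutation matrix, and $\|\phi\|\le1$.

Put $e_s=p_1^s(p_1^*)^s$, which is the projection onto the words beginning with $1^s$. Let $\xi_x$ be the word $1^{t_0(x)}$ in copy $R(x)$. Let $\eta_x$ be the coordinate functional of $1^{t_m(x)}$ in copy $Q(x)$. Define
\[ w=\sum_x\eta_x\otimes e_{s_m(x)}\otimes\cdots\otimes e_{s_1(x)}\otimes\xi_x. \]
Since $\partial_{x,i}(e_{s_i})$ sends $1^{t_{i-1}}$ to $1^{t_i}$, we have $\phi(w)=|E|$. Also $\eta_xe_{s_m}=\eta_x$, $e_{s_{i+1}}e_{s_i}=e_{s_{i+1}}$ and $e_{s_1}\xi_x=0$. So $dw$ is an alternating sum of faces which each omit one $e_{s_i}$. Summing over lines as before proves \eqref{eq:goal}, in degree $m$.
\end{proof}

\section{Conclusion}

The simplicial cohomology of $\ell^1(\Z_+)$ and $\ell^1(\FS)$ vanishes above degree one, although neither algebra has a finite flat resolution. For their operator-norm closures it is non-zero in every degree.

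Several questions remain. Our witnesses are cyclic only in degree $2$ and in odd degrees, so we have not described $\HC^n(A(\D))$ for even $n\ge4$. The classes we obtain lie in the closure of zero, and we have not determined the Hausdorff quotient of $\HH^n(A(\D))$ for $n\ge2$. Finally, Corollary~\ref{examples}(ii) shows that a singly generated uniform algebra with $\HH^n=0$ for some $n\ge2$ must be $C(K)$. We do not know whether this holds for all uniform algebras.

\begin{thebibliography}{99}

\bibitem{BF} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. (Basel) 57 (1991), 290--298.

\bibitem{Ch1} Y. Choi, \emph{Uniform bounds for point cohomology of $\ell^1(\Z_+)$ and related algebras}, J. Math. Anal. Appl. 358 (2009); arXiv:0808.2265.

\bibitem{Ch2} Y. Choi, \emph{Hochschild homology and cohomology of $\ell^1(\Z_+^k)$}, Q. J. Math. 61 (2010); arXiv:0709.3325.

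\bibitem{CH} Y. Choi and M. J. Heath, \emph{Characterizing derivations from the disk algebra to its dual}, Proc. Amer. Math. Soc. 139 (2011); arXiv:0909.1867.

\bibitem{CS} E. Christensen and A. M. Sinclair, \emph{On the vanishing of $H^n(\A,\A^*)$ for certain C*-algebras}, Pacific J. Math. 137 (1989), 55--63.

\bibitem{CRS} R. Coifman, J. L. Rubio de Francia and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\mathbb R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. 306 (1988), 351--354.

\bibitem{DD} H. G. Dales and J. Duncan, \emph{Second-order cohomology groups of some semigroup algebras}, in Banach Algebras '97, de Gruyter, Berlin, 1998, 101--117.

\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem{Ga} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

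\bibitem{GJW} F. Gourdeau, B. E. Johnson and M. C. White, \emph{The cyclic and simplicial cohomology of $l^1(\mathbf N)$}, Trans. Amer. Math. Soc. 357 (2005), 5097--5113.

\bibitem{GW} F. Gourdeau and M. C. White, \emph{The cyclic and simplicial cohomology of the Cuntz semigroup algebra}, arXiv:1007.4661.

\bibitem{He} A. Ya. Helemskii, \emph{The Homology of Banach and Topological Algebras}, Kluwer, 1989.

\bibitem{Jo} B. E. Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127 (1972).

\bibitem{JR} R. L. Jones and K. Reinhold, \emph{Oscillation and variation inequalities for convolution powers}, Ergodic Theory Dynam. Systems 21 (2001), 1809--1829.

\bibitem{LX} C. Le Merdy and Q. Xu, \emph{Strong $q$-variation inequalities for analytic semigroups}, Ann. Inst. Fourier 62 (2012), 2069--2097.

\bibitem{Lo} J.-L. Loday, \emph{Cyclic Homology}, Springer, 1992.

\bibitem{MM} S. Matsumoto and S. Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985), 539--544.

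\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over C*-correspondences: representations, dilations, and C*-envelopes}, J. Funct. Anal. 158 (1998), 389--457.

\bibitem{Po} G. Popescu, \emph{Von Neumann inequality for $(B(\mathcal H)^n)_1$}, Math. Scand. 68 (1991), 292--304.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
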